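\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\chi_{\mathrm{o}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Oriented colorings, degrees and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
An oriented coloring of an oriented graph is a proper coloring in which
the arcs between any two color classes all point the same way. We
determine how the number of colors needed grows in two classical
settings. We first show that $2^{\Delta/2+O(\sqrt{\Delta\log\Delta})}$
colors suffice when the maximum degree is $\Delta$. This matches the
exponent in the 1997 lower bound $2^{\Delta/2}$ of Kostochka, Sopena and
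Zhu, while earlier upper bounds exceeded $2^\Delta$. We then show that
the largest oriented chromatic number of a graph on a surface of Euler
genus $g$ is $(2+o(1))\,g/\log_2 g$. It was only known to lie between
$\Omega(g/\log g)$ and $O(g\log g)$. Finally, the smallest oriented
graph that receives a homomorphism from all oriented graphs on such a
surface has $2^{\sqrt{3g/2}}$ vertices, up to a factor polynomial
in~$g$.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{oriented graph} is obtained from a finite simple graph by
giving a direction to each edge. An \emph{oriented coloring} of it is a
proper vertex coloring such that, for any two colors, all the arcs
joining these two colors have the same direction. The \emph{oriented
chromatic number} $\co(G)$, which goes back to Courcelle~\cite{Cou94}
and to Raspaud and Sopena~\cite{RS94}, is the least number of colors in
an oriented coloring of $G$. A \emph{homomorphism} from $G$ to an
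oriented graph $T$ is a map $V(G)\to V(T)$ that sends arcs to arcs, so
$\co(G)$ is also the least order of such a \emph{target} $T$. Degrees,
embeddings and similar notions refer to the underlying graph. We write
$\log$ for the logarithm in base 2, and $[n]$ for $\{1,\ldots,n\}$.

\smallskip

The first part of this note concerns sparse graphs in general. In 1997,
Kostochka, Sopena and Zhu~\cite{KSZ97} showed that the largest oriented
chromatic number of a graph of maximum degree $\Delta$ lies between
$2^{\Delta/2}$ and $2\Delta^2 2^{\Delta}$. The upper bound has been
refined several times, and the best version we are aware of is
$(2\ln 2+o(1))\Delta^2 2^\Delta$, due to Clow and Stacho~\cite{CS24}.
These refinements leave the exponent undetermined, anywhere between
$\Delta/2$ and $\Delta$. We prove that the lower bound gives the right
exponent: the answer is $2^{(1/2+o(1))\Delta}$
(Theorem~\ref{th:deg}).

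\smallskip

The earlier upper bounds map the vertices to a random target one at a
time, and a vertex may then have to pay for all of its $\Delta$ arcs. We
let each vertex record the directions of only half of its arcs, as the
solution of a linear system over $\F_2$. Storing bits in this way is a
standard technique for retrieval data structures, see for instance
Dietzfelbinger and Pagh~\cite{DP08}.

\medskip

The second part concerns graphs on a surface of Euler genus $g$. The
bound of Alon, Mohar and Sanders~\cite{AMS96} on their acyclic chromatic
number, together with~\cite{RS94}, gives $\co(G)\le 2^{O(g^{4/7})}$.
Aravind and Subramanian~\cite{AS13} lowered this to
$2^{O(g^{1/2+\varepsilon})}$, and Bradshaw, Clow and Xu~\cite{BCX}
obtained the first polynomial bound. To our knowledge the current record
is due to Clow~\cite{Clo24}, who placed the maximum between
$\Omega(g/\log g)$ and $O(g\log g)$. We close this gap and also find the
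leading constant: on every surface the maximum is $(2+o(1))\,g/\log g$
(Theorem~\ref{th:surf}).

\smallskip

In this result the target depends on the graph. One can also ask for a
single target that works for all the oriented graphs on a given surface.
The two questions differ, because a disjoint union of such graphs need
not embed in the same surface. For edge-colored graphs with many edge
colors, Gu\'spiel and Gutowski~\cite{GG17} showed that the order of a
common target is governed by the density of the graphs. We show that the
least order of a common target for a surface is
$2^{\sqrt{3g/2}+O(\log g)}$ (Theorem~\ref{th:univ}).

\smallskip

Both results on surfaces rest on the idea that Esperet~\cite{Esp16} used
to bound the boxicity of these graphs. By a theorem of Kawarabayashi and
Thomassen~\cite{KT12}, the graph behaves like a planar one outside a set
$A$ of $O(g)$ vertices. After merging the vertices that attach to $A$ in
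the same way, the difficulty is confined to a graph of order polynomial
in $g$. On that graph, estimates that depend on the number of vertices
become affordable. Two such estimates are proved in
Section~\ref{sec:edges}.

\section{Oriented coloring, degrees, and the number of edges}
\label{sec:edges}

We denote by $\langle x,y\rangle$ the standard bilinear form on
$\F_2^\ell$. We need the symmetric version of the Lov\'asz Local Lemma.

\begin{lem}[see~\cite{AS}]\label{lem:lll}
Consider finitely many events, each of probability at most $p$ and each
mutually independent of all but at most $q$ of the others. If
$ep(q+1)\le 1$, then with positive probability none of them occurs.
\end{lem}

\begin{thm}\label{th:deg}
For every $\Delta\ge 4$ there is an oriented graph $T$ with at most
\[
2\Delta^{10}\cdot 2^{\Delta/2+\sqrt{2\Delta\ln\Delta}}
\]
vertices such that every oriented graph of maximum degree at most
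$\Delta$ has a homomorphism to $T$.
\end{thm}

\begin{proof}
Set $N=\Delta^6$, $d=\Delta/2+\sqrt{2\Delta\ln\Delta}$ and
$\ell=\lceil d+4\log\Delta\rceil$. Given a tournament $\tau$ on $[N]$
and vectors $h_1,\ldots,h_N\in\F_2^\ell$, call a sequence
$(i,j_1,\ldots,j_r)$ of elements of $[N]$ \emph{bad} if
\begin{itemize}
\item two of its entries are equal, or
\item the vectors $h_{j_a}$, taken over the indices $a$ such that
  $i\to j_a$ in $\tau$, are linearly dependent.
\end{itemize}

Choose $\tau$, the vectors, and a sequence with $r=\Delta$ independently
and uniformly at random. Two entries are equal with probability at most
$\binom{\Delta+1}{2}/N\le\Delta^{-4}$. Given that the entries are
distinct, the number $k$ of indices $a$ with $i\to j_a$ is binomial with
parameters $\Delta$ and $1/2$. By Hoeffding's inequality, $k>d$ with
probability at most $\exp(-2(d-\Delta/2)^2/\Delta)=\Delta^{-4}$.
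Finally, $k\le d$ independent uniform vectors of $\F_2^\ell$ are
linearly dependent with probability at most $2^{k-\ell}\le\Delta^{-4}$.

We can therefore fix $\tau$ and $h_1,\ldots,h_N$ so that a uniformly
random sequence with $r=\Delta$ is bad with probability at most
$3\Delta^{-4}$. Every extension of a bad sequence is bad, so the same
bound holds for all $r\le\Delta$.

\smallskip

Let $T$ have vertex set $[N]\times\F_2^\ell$. For each arc $i\to j$ of
$\tau$ and all $x,y\in\F_2^\ell$, put an arc from $(i,x)$ to $(j,y)$ if
$\langle x,h_j\rangle=1$, and from $(j,y)$ to $(i,x)$ otherwise. Then
$T$ is an oriented graph, and it has
$N2^\ell\le 2\Delta^{10}2^d$ vertices.

\smallskip

Now let $G$ have maximum degree at most $\Delta$. Give the vertices $v$
of $G$ independent uniform labels $i(v)\in[N]$. Let $E_v$ be the event
that $i(v)$, followed by the labels of the neighbors of $v$, forms a bad
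sequence. It is mutually independent of the events $E_w$ with $w$ at
distance more than two from $v$, that is, of all but at most $\Delta^2$
of the others. Since $3e\Delta^{-4}(\Delta^2+1)\le 1$ for $\Delta\ge4$,
Lemma~\ref{lem:lll} provides a labeling for which no $E_v$ occurs.

In this labeling adjacent vertices have distinct labels. Say that $v$
\emph{owns} the edge $vw$ if $i(v)\to i(w)$ in $\tau$. Every edge has
exactly one owner. The vectors $h_{i(w)}$, over the edges $vw$ owned by
$v$, are linearly independent. So there is $x_v\in\F_2^\ell$ such that,
for each of these edges,
\[
\langle x_v,h_{i(w)}\rangle=1
\quad\Longleftrightarrow\quad
\text{the edge is directed from $v$ to $w$ in $G$.}
\]
By the definition of $T$, the map $v\mapsto(i(v),x_v)$ is a
homomorphism.
\end{proof}

The counting argument of~\cite{KSZ97} shows that the exponent
$\Delta/2$ cannot be lowered, and we recall it. Suppose that $k$ colors
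suffice for all oriented graphs of maximum degree $\Delta$. A
$\Delta$-regular graph on $n$ vertices has $2^{\Delta n/2}$
orientations, and each is determined by a $k$-coloring together with a
tournament on the colors. Hence $2^{\Delta n/2}\le k^n2^{k^2}$, and
letting $n$ tend to infinity gives $k\ge2^{\Delta/2}$.

\medskip

When the number of vertices is under control, the two ends of an edge
can share the corresponding equation. This gives the first of the two
estimates needed for surfaces. The use of a short list of random tables
in its proof follows Newman~\cite{New91}.

\begin{lem}\label{lem:dens}
Let $n\ge2$ be an integer and let $D\ge0$. There is an oriented graph
$T$ with at most $8n^42^D$ vertices that receives a homomorphism from
every oriented graph on at most $n$ vertices in which each set $S$ of
vertices spans at most $D|S|$ edges.
\end{lem}

\begin{proof}
Let $\ell=\lceil D+\log n\rceil+2$, so that
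$4n2^D\le2^\ell\le8n2^D$. A \emph{table} is a map
$h\colon[n]^2\to\F_2^\ell$. Let $H=([n],E)$ be an undirected graph
satisfying the condition on edges. We call $h$ \emph{good} for $H$ if
the linear forms
\[
L^h_{uv}(x)=\langle x_u,h(u,v)\rangle+\langle x_v,h(v,u)\rangle
\qquad(uv\in E)
\]
in the variables $x_1,\ldots,x_n\in\F_2^\ell$ are linearly independent.

If $h$ is not good, then there is a non-empty set $F\subseteq E$ such
that $\sum_{v:\,uv\in F}h(u,v)=0$ for every vertex $u$ covered by $F$.
For different vertices $u$ these sums involve disjoint sets of entries
of $h$. So if $F$ covers $s$ vertices, a uniformly random table
satisfies these equalities with probability $2^{-\ell s}$. At most
$n^s2^{Ds}$ sets $F$ cover exactly $s$ vertices. A random table thus
fails to be good for $H$ with probability at most
\[
\sum_{s\ge1}\bigl(n2^{D-\ell}\bigr)^s\le\sum_{s\ge1}4^{-s}=\tfrac13 .
\]
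There are at most $2^{n^2}$ graphs $H$, and $2^{n^2}3^{-n^2}<1$. Hence
there are tables $h_1,\ldots,h_{n^2}$ such that for each $H$, one of
them is good.

\smallskip

Let $T$ have vertex set $[n^2]\times[n]\times\F_2^\ell$. For $u<v$, put
an arc from $(i,u,x)$ to $(i,v,y)$ if
$\langle x,h_i(u,v)\rangle+\langle y,h_i(v,u)\rangle=1$, and the
opposite arc otherwise. This oriented graph has $n^32^\ell\le8n^42^D$
vertices.

Consider an oriented graph as in the statement. After adding isolated
vertices, it is an orientation of some graph $H$ as above. Let $h_i$ be
good for $H$. We can then choose $x$ so that, for every edge $uv$ with
$u<v$, we have $L^{h_i}_{uv}(x)=1$ exactly when the edge is directed
from $u$ to $v$. The map $u\mapsto(i,u,x_u)$ is a homomorphism to $T$.
\end{proof}

The second estimate lets the target depend on the graph. It says that
only the vertices of large degree, and those with many neighbors of
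large degree, need a color of their own. The merging step is a form of
harmonious coloring, whose connection with oriented coloring was
exploited by Wood~\cite{Woo07}.

\begin{lem}\label{lem:merge}
Let $H$ be an oriented graph on at most $n$ vertices, where $n\ge2$, and
let $s,d\ge1$ be integers. Let $X$ be the set of vertices of degree more
than $s$, and let $Y$ be the set of vertices outside $X$ with more than
$d$ neighbors in $X$. Then $H$ has an oriented coloring in which each
vertex of $X\cup Y$ has a color of its own, and the other vertices use
at most
\[
n/s+(4s^4+1)\lceil2^d\ln n\rceil
\]
colors.
\end{lem}

\begin{proof}
Let $Z=V(H)\setminus(X\cup Y)$ and $t=\lceil2^d\ln n\rceil$. A
\emph{pattern} is a map $\sigma\colon X\to\{\text{in},\text{out}\}$. A
vertex $v\in Z$ \emph{fits} $\sigma$ if, for each neighbor $x\in X$ of
$v$, the arc between $v$ and $x$ enters or leaves $x$ as $\sigma(x)$
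prescribes. A given vertex of $Z$ fits a random pattern with probability
at least $2^{-d}$, and $n(1-2^{-d})^t<1$. We can therefore divide $Z$
into at most $t$ \emph{groups}, so that the vertices of each group fit a
common pattern.

\smallskip

Call a partition of $Y\cup Z$ \emph{admissible} if
\begin{enumerate}
\item each vertex of $Y$ is a part by itself, and every other part lies
  within one group and has at most $2s$ vertices;
\item no arc has both ends in the same part, and any two parts are
  joined by at most one arc.
\end{enumerate}
The partition into singletons is admissible. Take an admissible
partition with as few parts as possible. Let $Q$ be the graph on its
parts in which two parts are adjacent if an arc joins them. Vertices
outside $X$ have degree at most $s$, so $Q$ has maximum degree at most
$2s^2$.

Call a part \emph{small} if it has at most $s$ vertices. If two small
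parts in the same group were non-adjacent in $Q$ and had no common
neighbor in $Q$, then merging them would give an admissible partition
with fewer parts. So the small parts in a group are pairwise at distance
at most two in $Q$, and there are at most $4s^4+1$ of them. At most
$n/s$ parts are not small. Hence $Z$ is divided into at most
$n/s+(4s^4+1)t$ parts.

\smallskip

Give a different color to each part and to each vertex of $X$. By~(2),
this coloring is proper. Two color classes can be joined by more than
one arc only if one of them is a vertex $x\in X$ and the other lies in a
group. In that case all these arcs have the direction prescribed at $x$
by the pattern of the group.
\end{proof}

\begin{cor}\label{cor:edges}
Every oriented graph with $m$ edges has oriented chromatic number at
most $(1+o(1))\,m/\log m$.
\end{cor}

\begin{proof}
Isolated vertices can be ignored, so we may apply Lemma~\ref{lem:merge}
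with $n=2m$, $s=\lceil\log^2m\rceil$ and
$d=\lfloor\log m-11\log\log m\rfloor$. Then $|X|\le2m/s$ and
$|Y|\le m/d$, and the other vertices use $O(m/\log^2m)$ colors.
\end{proof}

A classical construction shows that this is asymptotically sharp. For
$q\le2^p$, orient $K_{p,q}$ so that the $q$ vertices on one side have
pairwise distinct out-neighborhoods. Any two of them are then joined by
a directed path of length two, and so receive different colors in every
oriented coloring. It remains to take $p=\lceil\log m\rceil$ and
$q=\lfloor m/p\rfloor$. For graphs in which all pairs of vertices are
joined by an arc or by such a path, the bound of
Corollary~\ref{cor:edges} is due to F\"uredi, Horak, Pareek and
Zhu~\cite{FHPZ98}.

\section{Oriented and acyclic coloring of graphs on surfaces}
\label{sec:surfaces}

Surfaces are closed and connected, and we follow the terminology
of~\cite{MoTh}. The \emph{Euler genus} of a surface of Euler
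characteristic $\chi$ is $2-\chi$. Euler's formula gives the following
bounds.

\begin{lem}[see~\cite{MoTh}]\label{lem:euler}
A simple graph on $n$ vertices embedded in a surface of Euler genus $g$
has at most $3(n+g)$ edges, and at most $2(n+g)$ edges if it is
bipartite.
\end{lem}

A proper coloring is \emph{acyclic} if every cycle receives at least
three colors. We use two known results about such colorings.

\begin{thm}[Raspaud and Sopena~\cite{RS94}]\label{th:rs}
For every $k$ there is an oriented graph with $k2^{k-1}$ vertices that
receives a homomorphism from every oriented graph having an acyclic
$k$-coloring.
\end{thm}

\begin{thm}[Kawarabayashi and Thomassen~\cite{KT12}]\label{th:kt}
From every graph embedded in a surface of Euler genus $g$, one can
delete at most $1000g$ vertices so that the remaining graph has an
acyclic $7$-coloring.
\end{thm}

From now on, $R$ is the oriented graph on $448$ vertices given by
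Theorem~\ref{th:rs} for $k=7$, and $0$ is a symbol outside $V(R)$. The
next lemma is the reduction of~\cite{Esp16}, adapted to orientations. We
count more carefully than in~\cite{Esp16}, because
Theorem~\ref{th:surf} needs the reduced graph to have order linear
in~$g$.

\begin{lem}\label{lem:kernel}
Let $G$ be an oriented graph embedded in a surface of Euler genus
$g\ge1$. There are a subgraph $H$ of $G$ with at most $18018g$ vertices,
and maps $\pi\colon V(G)\to V(H)$ and
$\rho\colon V(G)\to V(R)\cup\{0\}$, with the following properties.
\begin{enumerate}
\item Let $uv$ be an arc of $G$. If $\rho(u)\ne0$ and $\rho(v)\ne0$,
  then $\rho(u)\rho(v)$ is an arc of $R$. Otherwise $\pi(u)\pi(v)$ is an
  arc of $H$.
\item Every vertex of degree at least three in $H$ has exactly one
  preimage under $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the set deleted in Theorem~\ref{th:kt}, and write $a=|A|$ and
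$B=V(G)\setminus A$. Let $\rho$ be equal to $0$ on $A$, and to a
homomorphism from $G[B]$ to $R$ on $B$.

Let $B_3$ consist of the vertices of $B$ with at least three neighbors
in $A$. Two vertices of $B\setminus B_3$ are \emph{twins} if they have
the same in-neighbors in $A$ and the same out-neighbors in $A$. To
obtain $H$ from $G$, delete all arcs with both ends in $B$, and keep
only one vertex from each class of twins. Let $\pi$ send each vertex of
$B\setminus B_3$ to the vertex kept from its class, and fix all other
vertices. Properties (1) and (2) are immediate.

\smallskip

It remains to count. Lemma~\ref{lem:euler}, applied to the bipartite
graph between $A$ and $B_3$, gives $3|B_3|\le2(a+|B_3|+g)$. Thus
$|B_3|\le2(a+g)$.

At most $1+2a$ classes of twins have fewer than two neighbors in $A$.
For each pair of vertices of $A$ that is the neighborhood in $A$ of some
vertex of $B$, choose one such vertex and regard the corresponding path
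of length two as an edge. This gives a simple graph on $A$ embedded in
the surface, so there are at most $3(a+g)$ such pairs. Each pair
accounts for at most four classes of twins. In total,
\[
|V(H)|\le a+2(a+g)+(1+2a)+12(a+g)\le18(a+g)\le18018g. \qedhere
\]
\end{proof}

We now combine this reduction with Lemma~\ref{lem:merge}.

\begin{thm}\label{th:surf}
Every oriented graph $G$ embedded in a surface of Euler genus $g$
satisfies
\[
\co(G)\le\frac{2g}{\log g}+O\!\left(\frac{g\log\log g}{\log^2g}\right)
\qquad\text{as } g\to\infty .
\]
\end{thm}

\begin{proof}
Let $H$, $\pi$ and $\rho$ be given by Lemma~\ref{lem:kernel}. Apply
Lemma~\ref{lem:merge} to $H$ with
\[
n=18018g,\qquad s=\lceil\log^2g\rceil,\qquad
d=\lfloor\log g-11\log\log g\rfloor ,
\]
where $g$ is large enough that $s,d\ge2$. We obtain sets $X,Y$ and an
oriented coloring $\psi$ of $H$. Since $s^4=O(\log^8g)$ and
$\lceil2^d\ln n\rceil=O(g/\log^{10}g)$, the vertices outside $X\cup Y$
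use $O(g/\log^2g)$ colors.

By Lemma~\ref{lem:euler}, $H$ has $O(g)$ edges, so
$|X|=O(g/\log^2g)$. The same lemma, applied to the bipartite graph
between $X$ and $Y$, gives $(d+1)|Y|\le2(|X|+|Y|+g)$. Therefore
\[
|Y|\le\frac{2(g+|X|)}{d-1}
=\frac{2g}{\log g}+O\!\left(\frac{g\log\log g}{\log^2g}\right).
\]

\smallskip

Color each vertex $v$ of $G$ with the pair
$\bigl(\psi(\pi(v)),\rho(v)\bigr)$. Consider two colors $(\alpha,r)$ and
$(\alpha',r')$, possibly equal, and apply property~(1) of
Lemma~\ref{lem:kernel}. If $r$ and $r'$ are both non-zero, then every
arc of $G$ between these colors has the direction of an arc of $R$
between $r$ and $r'$. Otherwise, it has the direction of the arcs of $H$
between the colors $\alpha$ and $\alpha'$ of $\psi$. In both cases all
these arcs agree, and there are none if the two colors are equal. So we
have an oriented coloring of $G$.

The vertices of $X\cup Y$ have degree at least three in $H$. By
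property~(2), the color of each of them under $\psi$ gives rise to a
single color in $G$. Every other color of $\psi$ gives rise to at most
$449$ colors. Hence $\co(G)\le|X|+|Y|+O(g/\log^2g)$.
\end{proof}

The constant 2 is attained on every surface. By Ringel's formulas for
the orientable and non-orientable genus of complete bipartite graphs
(see~\cite[Section~4.4]{MoTh}), for $p,q\ge3$ the graph $K_{p,q}$ embeds
in every surface of Euler genus $g$ as soon as $(p-2)(q-2)\le2g$. For
large $g$, take $p=\lceil\log g\rceil$ and $q=\lfloor2g/p\rfloor\le2^p$.
The orientation described at the end of Section~\ref{sec:edges} then
needs at least $q=2g/\log g-O(g/\log^2g)$ colors. Thus the largest
oriented chromatic number on the surface is $(2+o(1))\,g/\log g$.

\bigskip

Using Lemma~\ref{lem:dens} in place of Lemma~\ref{lem:merge} gives a
target that does not depend on the graph.

\begin{thm}\label{th:univ}
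There is a constant $c$ such that, for every $g\ge1$, some oriented
graph with at most $c\,g^4\,2^{\sqrt{3g/2}}$ vertices receives a
homomorphism from every oriented graph embeddable in a surface of Euler
genus $g$.
\end{thm}

\begin{proof}
Let $D=\sqrt{3g/2}+3$. In a graph on such a surface, any $s$ vertices
span at most $Ds$ edges. Indeed, if $s\le\sqrt{6g}$ then they span at
most $s^2/2\le s\sqrt{3g/2}$ edges, and otherwise Lemma~\ref{lem:euler}
bounds the number of edges by $(3+3g/s)s\le Ds$. Let $T$ be the oriented
graph given by Lemma~\ref{lem:dens} for this $D$ and for $n=18018g$.

Define $T'$ on the vertex set $V(T)\times(V(R)\cup\{0\})$ as follows. If
$r$ and $r'$ are both non-zero, then there is an arc from $(t,r)$ to
$(t',r')$ exactly when $rr'$ is an arc of $R$. Otherwise there is such
an arc exactly when $tt'$ is an arc of $T$. Then $T'$ is an oriented
graph with $449\,|V(T)|=O(g^42^{\sqrt{3g/2}})$ vertices.

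Given $G$ on the surface, take $H$, $\pi$ and $\rho$ from
Lemma~\ref{lem:kernel}. Since $H$ is a subgraph of $G$ with at most $n$
vertices, there is a homomorphism $f$ from $H$ to $T$. By property~(1),
the map $v\mapsto\bigl(f(\pi(v)),\rho(v)\bigr)$ is a homomorphism from
$G$ to $T'$.
\end{proof}

Only the polynomial factor in Theorem~\ref{th:univ} can be improved. By
the Ringel--Youngs theorem (see~\cite[Section~4.4]{MoTh}), a surface of
Euler genus $g$ contains the complete graph on
$\lfloor\frac12(7+\sqrt{1+24g})\rfloor$ vertices, or on one vertex fewer
in the case of the Klein bottle. In particular it contains $K_k$ for
some $k\ge\sqrt{6g}+1$. Each of the $2^{k(k-1)/2}$ orientations of $K_k$
is determined by a homomorphism to the target. As in Moon's bound for
universal tournaments~\cite{Moo68}, a common target therefore has at
least $2^{(k-1)/2}\ge2^{\sqrt{3g/2}}$ vertices.

\begin{remark}
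We have not determined the lower order terms. In particular, we do not
know whether the factor $2^{O(\sqrt{\Delta\log\Delta})}$ in
Theorem~\ref{th:deg} can be replaced by a polynomial in $\Delta$.
Lemma~\ref{lem:dens}, with $D=\Delta/2$, shows that it can for graphs
whose order is polynomial in $\Delta$.
\end{remark}

\end{document}
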